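# Separation of variables and the duality equation for the refined $6j$-symbol

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Macdonald duality equation, by which Arthamonov and Shakirov defined a $(q,t)$-deformation of the squared quantum $6j$-symbol, has exactly one normalised solution at every level $K$ and for every coupling $\beta>0$. Uniqueness holds in a stronger form: the solution is, up to a factor, the only function that obeys the triangle selection rules together with its Fourier transform. For $t=q$ this characterises the square of the quantum $6j$-symbol. The solution is the kernel of an operator $M$ which factorises the genus two Macdonald polynomials into products of three $q$-ultraspherical polynomials. We write it as a single sum of products of $q$-Racah polynomials and identify its classical limit with a tetrahedral integral for the orthogonal group.

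## 1. Introduction

The quantum $6j$-symbol of level $K$ is a function of six integers $x=(x_1,x_2,x_3)$, $y=(y_1,y_2,y_3)$ from the set $I=\{0,1,\dots,K\}$, which are the doubled spins. Call a triple $(a,b,c)\in I^3$ *admissible* if
$$
a+b+c\ \text{ is even},\qquad |a-b|\le c\le a+b,\qquad a+b+c\le 2K,
$$
and let $\mathcal A$ be the set of admissible triples. The $6j$-symbol obeys the *selection rules*: it vanishes unless
$$
(x_1,x_2,x_3),\quad (x_1,y_2,y_3),\quad (y_1,x_2,y_3),\quad (y_1,y_2,x_3)\ \in\ \mathcal A. \tag{1.1}
$$
Barrett [Ba] found that its square $W$ is reproduced by a finite Fourier transform in all six arguments (see also [FNR]):
$$
W=\widehat W,\qquad \widehat W(x;y):=\sum_{x',y'\in I^3}\ \prod_{i=1}^3 S_{x_iy_i'}\,S_{y_ix_i'}\ W(x';y'). \tag{1.2}
$$
Here $S_{nm}=\sqrt{2/(K+2)}\,\sin\frac{\pi(n+1)(m+1)}{K+2}$ is the modular matrix.

Refined Chern–Simons theory [AgS] replaces this matrix by one built from the $A_1$ Macdonald polynomials, with $q=e^{2\pi i/(K+2\beta)}$ and $t=q^\beta$. In 2015 Arthamonov and Shakirov [AS1] based their extension of the theory to genus two on a deformation of $W$. They defined it as the unique solution of (1.2) with the refined matrix $S$, and called (1.2) the *Macdonald duality equation*.

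The selection rules leave far fewer unknowns than there are equations, so it is not clear that a nonzero solution exists. Nor is it clear that the solution is unique. In [AS1] the definition is supported by examples computed from the linear system, and the meaning of the solution is left open. We know of no proof of either existence or uniqueness for general $K$.

Later work on genus two has concentrated on three commuting difference operators and their eigenfunctions, the genus two Macdonald polynomials, introduced in [AS2]. At $t=q$ these operators belong to the skein algebra of the surface [CS], whose modules have been related to Askey–Wilson polynomials [Hi]. A duality for the polynomials was proved in [DK], a non-recursive formula in [AC+], and orthogonality in [AMS]. Cauchy-type sums were studied in [ASY] in the limit $t=q=1$.

We solve the duality equation by separating the variables for these three operators. We use the method in the form given by Kuznetsov and Sklyanin [KS]. There the separating map is a linear operator $M$ which satisfies characteristic equations and sends joint eigenfunctions to products of functions of one variable. The link with (1.2) is an uncertainty principle, Proposition 3 below. It shows that three of the selection rules for $\widehat W$ are *equivalent* to the three characteristic equations. The remaining rules fix the initial values. Both the duality and the tetrahedral symmetry then follow from uniqueness.

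Section 2 contains the facts about $q$-ultraspherical polynomials that we need, and defines the refined matrix $S$. In Section 3 we restrict the genus two operators to $\mathcal A$ and prove the uncertainty principle. The separating operator is constructed in Section 4, where the main theorem is stated and proved. Section 5 gives the explicit formula, and Section 6 has some closing remarks. The classical limit is computed in the Appendix.

## 2. Finite $q$-ultraspherical polynomials

The material of this section is standard; see [Ma, Ch. VI] and [GR, Ch. 7]. We include the short proofs to fix the normalisations.

Fix an integer $K\ge1$ and a real number $\beta>0$. Put
$$
\eta=\frac{\pi}{K+2\beta},\qquad q^{1/2}=e^{i\eta},\qquad t^{1/2}=e^{i\beta\eta},\qquad [u]=\frac{\sin\eta u}{\sin\eta},
$$
and $[u]_n=[u][u+1]\cdots[u+n-1]$. Then $[u]>0$ for $0<u<K+2\beta$, and $[K+2\beta]=0$. For $n\in I$ let
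$$
z_n=t^{1/2}q^{n/2},\qquad \xi_n=z_n+z_n^{-1}=2\cos\eta(n+\beta).
$$
The numbers $\xi_n$ decrease strictly, and $\xi_{K-n}=-\xi_n$.

The Macdonald operator acts on functions on $I$ by
$$
(Dg)(n)=b_n\,g(n+1)+c_n\,g(n-1),\qquad b_n=\frac{[n+2\beta]}{[n+\beta]},\quad c_n=\frac{[n]}{[n+\beta]},
$$
where $b_K=c_0=0$. It is self-adjoint for the positive weights
$$
d_n=\frac{[n+\beta]}{[\beta]}\,\frac{[2\beta]_n}{[1]_n},
$$
because $d_nb_n=d_{n+1}c_{n+1}$. We write $Z=\sum_{n\in I}d_n$.

On polynomials in $X=z+z^{-1}$, regarded as functions of $z$, define
$$
(H_kp)(z)=\frac{z^kp(q^{1/2}z)-z^{-k}p(q^{-1/2}z)}{z-z^{-1}},\qquad k=0,\pm1 .
$$
The result is again a polynomial in $X$, and
$$
H_{\pm1}X^n=\pm q^{\pm n/2}X^n+\cdots,\qquad H_0X^n=\mathrm{const}\cdot X^{n-1}+\cdots,\qquad H_01=0. \tag{2.1}
$$
The dots stand for lower powers of the same parity. The restriction of $t^{1/2}H_1-t^{-1/2}H_{-1}$ to the points $z_n$ is $D$.

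The normalised $q$-ultraspherical polynomials $R_0,\dots,R_K$ are defined by
$$
R_0=1,\qquad XR_n(X)=b_nR_{n+1}(X)+c_nR_{n-1}(X)\quad(0\le n<K).
$$
Put $s_{nm}=R_n(\xi_m)$, and let $\delta_m$ be the indicator function of $m$.

**Proposition 1.**

1. *The function $n\mapsto s_{nm}$ is an eigenfunction of $D$ with eigenvalue $\xi_m$. Moreover $s_{nm}=s_{mn}$ and $s_{n,K-m}=(-1)^ns_{nm}$.*
2. $\sum_n d_ns_{nm}s_{nm'}=\delta_{mm'}Z/d_m$.
3. *$(R_m(D)g)(0)=g(m)$ for every $g$, and $R_m(D)\delta_0=\delta_m/d_m$.*

**Proof.** Functions on $I$ are polynomials of degree at most $K$ in $\xi_n$. By (2.1), $D$ has for each $m\in I$ an eigenfunction $p_m$ of degree $m$ and parity $(-1)^m$, with eigenvalue $\xi_m$. An eigenfunction is determined by its value at $0$ through the recurrence. Normalising by $p_m(0)=1$ we therefore get $p_m(n)=s_{nm}$.

The $p_m$ are orthogonal polynomials, so $\xi_np_m(n)=b\,p_{m+1}(n)+c\,p_{m-1}(n)$ for $m<K$, with $c=0$ if $m=0$. Evaluating at $n=0$ and $n=1$ gives
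$$
b+c=\xi_0,\qquad b\,\xi_{m+1}+c\,\xi_{m-1}=\xi_1\xi_m .
$$
These equations determine $b$ and $c$. They hold for $b_m,c_m$, because $1$ and $\xi_n$ are eigenfunctions of $D$ with eigenvalues $\xi_0$ and $\xi_1$. Hence $p_m(n)=R_m(\xi_n)$, which is the symmetry. The sign rule is the parity of $R_n$.

The recurrence gives $b_m\|p_{m+1}\|^2=c_{m+1}\|p_m\|^2$, which proves part 2. The first identity of part 3 holds for each $g=p_j$, and the second is its adjoint. ∎

The refined modular matrix is
$$
S_{nm}=\sqrt{d_nd_m/Z}\ \,s_{nm}. \tag{2.2}
$$
It is real and symmetric, and $S^2=1$. For $\beta=1$ it is the sine matrix of Section 1. From now on the transform in (1.2) is taken with (2.2).

If an operator $A$ is diagonalisable with eigenvalues among $\xi_0,\dots,\xi_K$, its spectral projectors are, by Proposition 1,
$$
\pi_j(A)=\frac{d_j}{Z}\sum_{m\in I}d_m\,s_{jm}\,R_m(A). \tag{2.3}
$$

**Remark 1.** Another normalisation of the Macdonald polynomials, such as the monic one, conjugates $S$ by a diagonal matrix. This multiplies the unknown in (1.2) by a product of nonzero factors, one for each argument. It affects neither existence nor uniqueness.

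## 3. The operators $O_i$ and their properties

For $x\in\mathcal A$ put $\sigma=(x_1+x_2+x_3)/2$ and $e_i=\sigma-x_i$. This identifies $\mathcal A$ with the set of $e\in\mathbb Z_{\ge0}^3$ such that $\sigma=e_1+e_2+e_3\le K$. Define the positive symmetric weight
$$
\mu(x)=\frac{[2\beta]_\sigma}{[\beta+1]_\sigma}\ \prod_{i=1}^3\frac{[x_i+\beta]}{[\beta]}\,\frac{[\beta]_{e_i}}{[1]_{e_i}}, \tag{3.1}
$$
and put $\mu=0$ outside $\mathcal A$. Note that $\mu(0,n,n)=d_n$. Scalar products of functions on $\mathcal A$ are taken with the weight $\mu$. The indicator function of the origin of $\mathcal A$ is denoted by $\delta$.

Let
$$
\begin{aligned}
(O_1g)(x)=\frac{1}{[x_2+\beta][x_3+\beta]}\Big(&[e_1+\beta][\sigma+2\beta]\,g(x_1,x_2+1,x_3+1)\\
&+[e_1][\sigma+\beta]\,g(x_1,x_2-1,x_3-1)\\
&+[e_3+\beta][e_2]\,g(x_1,x_2+1,x_3-1)\\
&+[e_2+\beta][e_3]\,g(x_1,x_2-1,x_3+1)\Big),
\end{aligned} \tag{3.2}
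$$
and define $O_2,O_3$ by permuting the indices. A coefficient in (3.2) vanishes if the corresponding step leaves $\mathcal A$, and is positive otherwise.

Suppose that $g$ is the restriction of a polynomial in $X_1,X_2,X_3$ to the points $X_i=\xi_{x_i}$. Then $O_1g$ is the restriction of its image under
$$
t^{-1/2}H_{-1}\otimes H_{-1}-X_1\,H_0\otimes H_0+t^{1/2}H_1\otimes H_1, \tag{3.3}
$$
where the tensor factors act on $X_2$ and $X_3$. Indeed, the shift $(\epsilon,\epsilon')\in\{\pm1\}^2$ enters (3.3) with the coefficient
$$
\epsilon\epsilon'\,\frac{\xi_{x_1}-2\cos\eta\big(\beta+\epsilon(x_2+\beta)+\epsilon'(x_3+\beta)\big)}{4\sin\eta(x_2+\beta)\,\sin\eta(x_3+\beta)},
$$
and factorising the difference of cosines gives (3.2).

The operator (3.3) and its two permutations are the genus two Macdonald operators of [AS2]; the form (3.3) appears in [AC+]. We use one result from [AS2, Sec. 3]: *these three operators commute.*

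The operator $O_1$ preserves each *slice* $x_1=r$ of $\mathcal A$. On a given slice, let $F_j$ be the space of restrictions of polynomials of total degree at most $j$ in $X_2,X_3$, and let $F_{-1}=0$.

**Proposition 2.**

1. *The operators $O_1,O_2,O_3$ are self-adjoint and commute.*
2. *For $i\ne l$, the operator $O_i$ commutes with multiplication by functions of $x_i$, and acts as $D$ on functions of $x_l$ alone. In particular, for any function $h$,*
$$
R_m(O_i)\big[h(x_i)\,\delta_0(x_l)\big]=h(x_i)\,\delta_m(x_l)/d_m. \tag{3.4}
$$
3. *On each slice $F_K$ contains all functions, and $(O_1-\xi_j)F_j\subset F_{j-1}$ for $j\in I$.*
4. *The functions $O_1^{e_1}O_2^{e_2}O_3^{e_3}\delta$ with $e_1+e_2+e_3\le K$ form a basis. Consequently, a joint eigenfunction that vanishes at the origin is zero.*
5. *For all $a,b,c\in I$,*
$$
\mu(a,b,c)=\frac{d_ad_bd_c}{Z}\sum_{n\in I}d_n\,s_{an}s_{bn}s_{cn},\qquad \sum_{a}\mu(a,b,c)=d_bd_c. \tag{3.5}
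$$

**Proof.** *Part 1.* Every function on $\mathcal A$ is the restriction of a polynomial, so commutativity follows from [AS2]. By (3.1),
$$
\frac{\mu(x_1,x_2+1,x_3+1)}{\mu(x)}=\frac{[x_2+\beta+1][x_3+\beta+1]}{[x_2+\beta][x_3+\beta]}\cdot\frac{[e_1+\beta][\sigma+2\beta]}{[e_1+1][\sigma+\beta+1]},
$$
$$
\frac{\mu(x_1,x_2+1,x_3-1)}{\mu(x)}=\frac{[x_2+\beta+1][x_3+\beta-1]}{[x_2+\beta][x_3+\beta]}\cdot\frac{[e_3+\beta][e_2]}{[e_3+1][e_2+\beta-1]}.
$$
These are the ratios of the coefficients of the forward and backward steps in (3.2). Hence $O_1$ is self-adjoint, and by symmetry so are $O_2$ and $O_3$.

*Part 2.* Use (3.3) with $H_01=0$ and $H_{\pm1}1=\pm1$, and then Proposition 1(3).

*Part 3.* The inclusion follows from (2.1) and (3.3). For the first claim, view the slice $x_1=r$ as a rectangle with rows $0\le e_1\le K-r$ and columns $0\le e_3\le r$. Put $\varphi=\eta(2e_1+r+2\beta)$ and $\psi=\eta(2e_3-r)$. On the slice,
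$$
X_2^2+X_3^2-2X_2X_3\cos\theta-4\sin^2\theta=4(\cos\varphi-\cos\theta)(\cos\psi-\cos\theta),
$$
$$
X_2+X_3=4\cos\tfrac\varphi2\cos\tfrac\psi2,\qquad X_2-X_3=-4\sin\tfrac\varphi2\sin\tfrac\psi2 .
$$
Every value of $\cos\varphi$ is smaller than every value of $\cos\psi$. So for each mirror pair of rows $\{u,K-r-u\}$ there is a quadratic polynomial that vanishes on exactly these rows. The same is true for each mirror pair of columns $\{v,r-v\}$.

The function $X_2+X_3$ is odd under the reflection of rows and even under the reflection of columns. It vanishes exactly on the middle row, if there is one. The function $X_2-X_3$ has the same properties with rows and columns exchanged.

Fix a point $P$ of the slice. Remove all rows except that of $P$ and its mirror image, using a quadratic factor for each pair and $X_2+X_3$ for the middle row. Do the same with the columns. This leaves $P$ and at most three mirror images.

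If the row of $P$ is not the middle one, a factor $X_2+X_3+\mathrm{const}$ removes the images in the mirror row. If its column is not the middle one, a factor $X_2-X_3+\mathrm{const}$ removes those in the mirror column. Each removed row or column costs one degree. The product therefore has degree $(K-r)+r=K$, and its support is $\{P\}$.

*Part 4.* The only step of $O_i$ that increases $\sigma$ is $e_i\mapsto e_i+1$. Hence $O_1^{e_1}O_2^{e_2}O_3^{e_3}\delta$ is a nonzero multiple of the indicator of $e$, plus a function supported on smaller values of $\sigma$. A joint eigenfunction that vanishes at the origin is orthogonal to all these functions.

*Part 5.* By (3.4),
$$
R_a(O_2)\big[\delta_0(x_1)\delta_b(x_2)\big]=\delta_a(x_1)\delta_b(x_2)/d_a .
$$
Take the scalar product with $\delta_c(x_3)$. By parts 1 and 2 this gives $d_b\,(R_a(D)\delta_c)(b)=\mu(a,b,c)/d_a$. Expanding $\delta_c$ in eigenfunctions of $D$ gives the first identity. Summing over $a$ gives the second. ∎

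The first identity in (3.5) is Rogers' linearisation formula [GR, Sec. 8.5] at level $K$.

We now show that the eigenfunctions of $O_1$ can be recognised from the support of their Fourier transform. For a function $g$ on the slice $x_1=r$ put
$$
\tilde g(m,n)=\sum_{a,b}\mu(r,a,b)\,g(r,a,b)\,s_{am}s_{bn}=\big\langle g,\,R_m(X_2)R_n(X_3)\big\rangle .
$$

**Proposition 3.** *Let $j\in I$. Then $O_1g=\xi_jg$ if and only if $\tilde g(m,n)=0$ whenever $(j,m,n)\notin\mathcal A$.*

**Proof.** Let $E_i$ be the eigenspace of $O_1$ on the slice with eigenvalue $\xi_i$. By Proposition 2, parts 1 and 3, we have the orthogonal decomposition
$$
F_j=E_0\oplus\dots\oplus E_j,\qquad j\in I. \tag{3.6}
$$
The space $F_j$ is spanned by the products $R_m(X_2)R_n(X_3)$ with $m+n\le j$.

Multiplication by $(-1)^{x_2}$ anticommutes with $O_1$, so it maps $E_i$ onto $E_{K-i}$. By Proposition 1(1) it replaces $\tilde g(m,n)$ by $\tilde g(K-m,n)$. Multiplication by $(-1)^{x_3}$ acts in the same way on the second argument.

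Let $g\in E_j$ and $\tilde g(m,n)\ne0$. Since $g\perp F_{j-1}$, we have $j\le m+n$. Apply this to $(-1)^{x_2}g$, to $(-1)^{x_3}g$ and to $(-1)^{x_2+x_3}g$. We obtain $m\le j+n$, $\ n\le j+m$ and $j+m+n\le 2K$.

For the parity, consider the involution $(x_2,x_3)\mapsto(K-x_2,K-x_3)$, which changes the signs of $X_2$ and $X_3$. By Proposition 2(3), the even functions are spanned by monomials of even degree at most $K$, and the odd ones by monomials of odd degree at most $K$. The operator (3.3) preserves the parity of the degree in $X_2,X_3$. So the even functions lie in the sum of the $E_i$ with $i$ even, and likewise for odd. Since $R_m(X_2)R_n(X_3)$ has parity $(-1)^{m+n}$, it follows that $m+n\equiv j \pmod 2$. Thus $(j,m,n)\in\mathcal A$.

Conversely, suppose that $g\neq0$ satisfies the support condition, and write $g=\sum g_i$ with $g_i\in E_i$. Let $i_-$ and $i_+$ be the least and greatest indices with $g_i\ne0$. By (3.6), $g$ is not orthogonal to $F_{i_-}$. So $\tilde g(m,n)\ne0$ for some $m,n$ with $m+n\le i_-$, and admissibility gives $j\le i_-$.

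The map $(j,m,n)\mapsto(K-j,K-m,n)$ preserves $\mathcal A$. Therefore $(-1)^{x_2}g$ satisfies the support condition with $K-j$ in place of $j$. The same argument gives $K-j\le K-i_+$. Hence $i_-=i_+=j$. ∎

## 4. The separating operator $M$

For a triple $x\in I^3$ we abbreviate $d_x=d_{x_1}d_{x_2}d_{x_3}$. Define an operator $M$ from functions on $\mathcal A$ to functions on $I^3$ by
$$
(Mg)(y)=\big(R_{y_1}(O_1)R_{y_2}(O_2)R_{y_3}(O_3)\,g\big)(0,0,0).
$$
By self-adjointness, $(Mg)(y)=\sum_x\mu(x)\,\mathcal M(x|y)\,g(x)$ with the kernel
$$
\mathcal M(x|y)=\big(R_{y_1}(O_1)R_{y_2}(O_2)R_{y_3}(O_3)\,\delta\big)(x). \tag{4.1}
$$
The eigenvalues of $O_i$ lie among $\xi_0,\dots,\xi_K$. So Proposition 1(1) gives the characteristic equations $MO_i=D_iM$, where $D_i$ is $D$ acting on $y_i$.

Put
$$
W(x;y)=\sqrt{d_y/d_x}\ \,\mu(x)\,\mathcal M(x|y), \tag{4.2}
$$
with $W=0$ for $x\notin\mathcal A$. Our main result is the following.

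**Theorem 1.** *Let $K\ge1$ and $\beta>0$.*

1. *The function $W$ obeys the selection rules (1.1), solves the Macdonald duality equation (1.2), and satisfies $W(0;0)=1$.*
2. *If a function $V$ on $I^6$ and its transform $\widehat V$ both obey the selection rules, then $V=V(0;0)\,W$. In particular, $W$ is the only solution of (1.1) and (1.2) with $W(0;0)=1$.*
3. *$W$ has the tetrahedral symmetry: it is invariant under permutations of the three pairs $(x_i,y_i)$, and under the exchange $x_i\leftrightarrow y_i$ in any two pairs.*

For $\beta=1$, the square of the real, tetrahedrally symmetric quantum $6j$-symbol satisfies (1.1) and (1.2) by [Ba, FNR], and equals $1$ at the origin. Part 2 therefore gives the following.

**Corollary.** *For $\beta=1$ the function $W$ is the square of the quantum $6j$-symbol. Up to a factor, this square is the only function that obeys the selection rules together with its Fourier transform.*

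We divide the proof of Theorem 1 into three propositions.

**Proposition 4.** *The function $W$ obeys the selection rules, and $W(0;0)=1$.*

**Proposition 5.** *The function $\widehat W$ obeys the selection rules, and $\widehat W(0;0)=1$.*

**Proposition 6.** *If $V$ and $\widehat V$ obey the selection rules and $V(0;0)=0$, then $V=0$.*

The theorem follows from these. Part 2 is Proposition 6 applied to $V-V(0;0)W$. Since $S^2=1$, the transform is an involution. So part 2 applies to $V=\widehat W$ and gives $\widehat W=W$. The permutations in part 3 preserve the conditions (1.1), commute with the transform and fix the origin. By part 2 they fix $W$.

**Proof of Proposition 4.** On $\mathcal A$ we have $\delta=\delta_0(x_2)\delta_0(x_3)$. Apply (3.4) first to $O_3$ and then to $O_2$. This gives
$$
\mathcal M(\,\cdot\,|y)=\frac{1}{d_{y_2}d_{y_3}}\,R_{y_1}(O_1)\big[\delta_{y_3}(x_2)\,\delta_{y_2}(x_3)\big]. \tag{4.3}
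$$
The function in brackets vanishes on the slice $x_1=r$ unless $(r,y_2,y_3)\in\mathcal A$, and $O_1$ preserves slices. This is the second rule in (1.1). The third and fourth follow in the same way, because the factors in (4.1) commute. The first holds by definition.

On the slice $x_1=0$ we have $x_2=x_3$, and $O_1$ acts as $D$. So (4.3) and Proposition 1(3) give
$$
\mathcal M(0|y)=\begin{cases}d_n^{-2},& y=(n,n,n),\\ 0,&\text{otherwise.}\end{cases} \tag{4.4}
$$
In particular $W(0;0)=1$. ∎

The other two proofs use a partial transform. Let $V(x;y)$ vanish for $x\notin\mathcal A$. For $j\in I^3$ and $x\in\mathcal A$ put
$$
g_j(x)=\frac{\sqrt{d_x}}{\mu(x)}\sum_{y\in I^3}\sqrt{d_y}\ V(x;y)\prod_{i=1}^3s_{y_ij_i}. \tag{4.5}
$$
The functions $g_j$ determine $V$, and
$$
\widehat V(j;m)=\frac{\sqrt{d_jd_m}}{Z^3}\sum_{x\in\mathcal A}\mu(x)\,g_j(x)\prod_{i=1}^3s_{x_im_i}. \tag{4.6}
$$
The matrix $(s_{x_1m_1})$ is invertible. So $\widehat V(j;m)$ vanishes for all $m_1$ exactly when $\tilde g_j(m_2,m_3)$ vanishes on every slice. Proposition 3 now gives, for each $j$,
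$$
O_1g_j=\xi_{j_1}g_j\quad\Longleftrightarrow\quad \widehat V(j;m)=0\ \text{ whenever }\ (j_1,m_2,m_3)\notin\mathcal A. \tag{4.7}
$$
The same holds for $O_2$ and $O_3$. Thus the last three selection rules for $\widehat V$ say precisely that each $g_j$ satisfies the three eigenvalue equations. By (4.6), the first rule says that $g_j=0$ for $j\notin\mathcal A$.

**Proof of Proposition 5.** Take $V=W$, and let $\Pi_j=\pi_{j_1}(O_1)\pi_{j_2}(O_2)\pi_{j_3}(O_3)$. By (2.3), (4.1) and (4.5),
$$
g_j=Z^3d_j^{-1}\,\Pi_j\delta .
$$
So $g_j$ satisfies the three eigenvalue equations, and (4.7) gives the last three rules.

By (4.4) and (3.5), $g_j(0)=\sum_nd_ns_{nj_1}s_{nj_2}s_{nj_3}=Z\mu(j)/d_j$. Equivalently,
$$
(\Pi_j\delta)(0)=\mu(j)/Z^2. \tag{4.8}
$$
For $j\notin\mathcal A$ this is zero, so $g_j=0$ by Proposition 2(4). This is the first rule.

Finally, $O_i1=\xi_0$ for each $i$, so $\Pi_01=1$. Then (4.6) gives $\widehat W(0;0)=\langle\Pi_0\delta,1\rangle=\langle\delta,1\rangle=1$. ∎

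**Proof of Proposition 6.** By (4.7), each $g_j$ satisfies the three eigenvalue equations. By Proposition 2(4) it suffices to show that $g_j(0)=0$ for all $j$.

The selection rules for $V$ force $y_1=y_2=y_3$ when $x=0$. Hence
$$
g_j(0)=\sum_{n\in I}d_n\,v(n)\,s_{nj_1}s_{nj_2}s_{nj_3},\qquad v(n)=\sqrt{d_n}\ V(0;n,n,n).
$$
For $i\ne0$ the triple $(i,0,0)$ is not admissible, so $g_{(i,0,0)}=0$. Thus $v$ is orthogonal to every non-constant eigenfunction of $D$, and is therefore constant. Since $v(0)=V(0;0)=0$, we get $v=0$. ∎

This completes the proof of Theorem 1. We next record how $M$ acts on eigenfunctions.

**Theorem 2.** *For each $j\in\mathcal A$ there is a unique function $\Psi_j$ on $\mathcal A$ with $O_i\Psi_j=\xi_{j_i}\Psi_j$ for $i=1,2,3$ and $\Psi_j(0)=1$. These functions form an orthogonal basis. The operator $M$ factorises them:*
$$
(M\Psi_j)(y)=R_{j_1}(\xi_{y_1})\,R_{j_2}(\xi_{y_2})\,R_{j_3}(\xi_{y_3}).
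$$
*Its kernel is given by the Cauchy-type sum*
$$
\sum_{j\in\mathcal A}\mu(j)\,\Psi_j(x)\prod_{i=1}^3R_{j_i}(\xi_{y_i})=Z^2\,\mathcal M(x|y). \tag{4.9}
$$

**Proof.** By Proposition 2(4), each joint eigenspace has dimension at most one and is spanned by $\Pi_j\delta$. By (4.8) it is nonzero exactly for $j\in\mathcal A$, and $\Pi_j\delta=\mu(j)\Psi_j/Z^2$. The factorisation follows from the definition of $M$ and the symmetry $s_{nm}=s_{mn}$. Inserting $\delta=\sum_j\Pi_j\delta$ into (4.1) gives (4.9). ∎

**Remark 2.** The $\Psi_j$ are the genus two Macdonald polynomials, restricted to $\mathcal A$ and normalised at the origin. Indeed, by (2.1) the operators (3.3) are triangular on polynomials of total degree at most $K$, with distinct joint eigenvalues indexed by $\mathcal A$. So they have polynomial eigenfunctions for all $j\in\mathcal A$. By Proposition 2(4), no nonzero polynomial of degree at most $K$ vanishes on the joint spectrum, which is the set of points $(\xi_{x_1},\xi_{x_2},\xi_{x_3})$ with $x\in\mathcal A$. Hence these eigenfunctions have nonzero restrictions.

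**Remark 3.** Formula (4.3) gives the refined symbol an operator meaning. Up to the factors in (4.2), it is the matrix of the $A_1$ Macdonald polynomial $R_{y_1}$ evaluated on the genus two Macdonald operator $O_1$. For example, for $K\ge2$ it gives
$$
W(1,1,2;1,1,2)=\frac{[2]\,[\beta]^3}{[\beta+1]\,[\beta+2]^2\,[2\beta]^2},
$$
which equals $([2][3])^{-2}$ at $\beta=1$.

## 5. Expansion in $q$-Racah polynomials

In this section we compute the kernel by splitting the action of $O_2$ and $O_3$ into one-variable problems.

For $b,c\in I$, the set of $a$ with $(a,b,c)\in\mathcal A$ has $L+1$ elements, where $L=\min(b,c,K-b,K-c)$. By (3.5), $\mu(a,b,c)/(d_bd_c)$ is a probability weight on this set. Let $\phi_l(a|b,c)$, $0\le l\le L$, be its orthonormal polynomials in $\xi_a$, with positive leading coefficients.

These are $q$-Racah polynomials. Put
$$
\rho_l(a|b,c)=\sum_{i=0}^l\frac{[-l]_i\,[l+2\beta-1]_i\,\big[\tfrac{b-c-a}{2}\big]_i\,\big[\tfrac{a+b-c}{2}+\beta\big]_i}{[1]_i\,[\beta]_i\,[-c]_i\,[b+2\beta]_i}, \tag{5.1}
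$$
$$
\nu_0=1,\qquad \nu_l=[2l+2\beta-1]\,\frac{[2\beta]_{l-1}}{[1]_l}\quad(l\ge1),\qquad \kappa_l(n)=\frac{[n-l+1]_l}{[n+2\beta]_l}.
$$
Suppose that $b\ge c$, and write $a=b-c+2v$ and $A=b-c+\beta$. By (3.1) the weight is proportional to
$$
\frac{[A+2v]}{[A]}\cdot\frac{[A]_v\,[\beta]_v\,[-c]_v\,[b+2\beta]_v}{[1]_v\,[b-c+1]_v\,[b+\beta+1]_v\,[1-c-\beta]_v},\qquad 0\le v\le\min(c,K-b).
$$
This is the $q$-Racah weight, and (5.1) is the corresponding balanced ${}_4\phi_3$ series.

We use two standard facts [GR, Secs. 7.2 and 7.5], [KLS, Sec. 14.2]. Both are identities between rational functions of the parameters.

- The orthogonality relation: for $b\ge c$ the $\rho_l$ are orthogonal, with mean square $\kappa_l(b)/(\nu_l\,\kappa_l(c))$.
- The symmetry of the Askey–Wilson polynomials in their parameters: $\kappa_l(c)\,\rho_l(a|b,c)=\kappa_l(b)\,\rho_l(a|c,b)$.

The leading coefficient of (5.1) in $\xi_a$ is positive. Hence, for all $b$ and $c$,
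$$
\phi_l(a|b,c)=\big(\nu_l\,\kappa_l(c)/\kappa_l(b)\big)^{1/2}\rho_l(a|b,c),\qquad \phi_l(0|r,r)=\sqrt{\nu_l}. \tag{5.2}
$$

For $0\le l\le K/2$, let $J_l$ be the symmetric tridiagonal matrix, indexed by $l\le n\le K-l$, with zero diagonal and
$$
(J_l)_{n,n+1}=\left(\frac{[n+l+2\beta]\,[n+1-l]}{[n+\beta]\,[n+1+\beta]}\right)^{1/2}.
$$
Put $\chi_l(x)=\phi_l(x_1|x_2,x_3)/\sqrt{d_{x_2}d_{x_3}}$ if $l\le x_2,x_3\le K-l$, and $\chi_l(x)=0$ otherwise. The functions $\delta_b(x_2)\delta_c(x_3)\chi_l$ with $l\le b,c\le K-l$ form an orthonormal basis.

**Proposition 7.** *On functions $h(x_2,x_3)\,\chi_l$, the operator $O_2$ acts on $h$ as $J_l$ in the variable $x_3$. The operator $O_3$ acts on $h$ as $J_l$ in the variable $x_2$.*

**Proof.** Let $G_l$ be the space of polynomials of degree at most $l$ in $X_1$ whose coefficients are functions of $x_2,x_3$. Represent $h$ by a polynomial in $X_2,X_3$. Then (2.1) and the analogue of (3.3) for $O_2$ give
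$$
O_2(hX_1^l)\equiv(D^{(l)}h)\,X_1^l\pmod{G_{l-1}},\qquad D^{(l)}=t^{1/2}q^{l/2}H_1-t^{-1/2}q^{-l/2}H_{-1},
$$
where $D^{(l)}$ acts on the variable $x_3$. On the lattice,
$$
(D^{(l)}h)(n)=\frac{[n+l+2\beta]\,h(n+1)+[n-l]\,h(n-1)}{[n+\beta]}.
$$
For $l\le n\le K-l$ this involves only values in the same range.

Thus $O_2$ preserves every $G_l$. Being self-adjoint, it preserves the orthogonal complement of $G_{l-1}$ in $G_l$, which consists of the functions $h\chi_l$. For fixed $x_2$ it acts on $h$ by a symmetric matrix. This matrix is conjugate to $D^{(l)}$ by the positive diagonal matrix of leading coefficients of $\chi_l$. The only such matrix is $J_l$. The statement for $O_3$ follows by symmetry. ∎

**Proposition 8.** *For $a\in I$ and $l\le b,c\le K-l$,*
$$
R_a(J_l)_{bc}=\frac{\mu(a,b,c)\,\phi_l(a|b,c)}{d_a\sqrt{\nu_l\,d_bd_c}}. \tag{5.3}
$$

**Proof.** The function $\delta_0(x_1)\delta_b(x_2)$ is the indicator of the point $(0,b,b)$. By (5.2) its expansion is
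$$
\delta_0(x_1)\,\delta_b(x_2)=\sum_l\sqrt{\nu_l}\ \delta_b(x_2)\,\delta_b(x_3)\,\chi_l. \tag{5.4}
$$
Apply $R_a(O_2)$, using (3.4) on the left and Proposition 7 on the right. Then take the scalar product with $\delta_b(x_2)\delta_c(x_3)\chi_l$. ∎

Formula (5.3) is a finite form of the integral behind Koornwinder's dual addition formula [Ko]. The basis $\chi_l$ is the one that appears in the addition formula of Rahman and Verma [RV].

**Theorem 3.** *For $x\in\mathcal A$ and $y\in I^3$,*
$$
W(x;y)=\frac{\sqrt{d_xd_y}}{d_{y_1}d_{x_2}d_{x_3}}\sum_{l}\nu_l\,R_{x_1}(J_l)_{x_2x_3}\,R_{y_2}(J_l)_{x_3y_1}\,R_{y_3}(J_l)_{y_1x_2}, \tag{5.5}
$$
*where $0\le l\le\min(y_1,x_2,x_3,K-y_1,K-x_2,K-x_3)$. Equivalently, with the same range of $l$,*
$$
\begin{aligned}
W(x;y)={}&\frac{\mu(x_1,x_2,x_3)\,\mu(y_1,y_2,x_3)\,\mu(y_1,x_2,y_3)}{d_{y_1}d_{x_2}d_{x_3}\sqrt{d_xd_y}}\\
&\times\sum_l\nu_l\,\rho_l(x_1|x_2,x_3)\,\rho_l(y_2|x_3,y_1)\,\rho_l(y_3|y_1,x_2).
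\end{aligned} \tag{5.6}
$$

**Proof.** By (3.4), $R_{y_1}(O_1)\delta=\delta_0(x_1)\delta_{y_1}(x_2)/d_{y_1}$. Expand this by (5.4), and apply $R_{y_2}(O_2)R_{y_3}(O_3)$ with the help of Proposition 7. We get
$$
\mathcal M(x|y)=\frac1{d_{y_1}}\sum_l\sqrt{\nu_l}\ R_{y_2}(J_l)_{x_3y_1}\,R_{y_3}(J_l)_{x_2y_1}\,\chi_l(x).
$$
By (5.3), $\mu(x)\chi_l(x)=d_{x_1}\sqrt{\nu_l}\,R_{x_1}(J_l)_{x_2x_3}$. Together with (4.2) this gives (5.5).

To obtain (5.6), substitute (5.3) and (5.2) into each of the three factors. The ratios of the $\kappa_l$ cancel around the cycle $x_2,x_3,y_1$. ∎

The sum (5.6) shows neither the full tetrahedral symmetry nor the selection rule for $(x_1,y_2,y_3)$. By Theorem 1, both hold as identities for $q$-Racah polynomials.

## 6. Concluding remarks

The definition of the refined symbol proposed in [AS1] is thus valid at every level. The duality equation turns out to contain more than is needed: the selection rules for a function and its transform already determine the solution.

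The result extends beyond real $\beta$. For the unknown $W/\sqrt{d_xd_y}$, the system (1.1), (1.2) has coefficients that are rational functions of $q^{1/2}$ and $t^{1/2}$ on the curve $tq^{K/2}=-1$. The values $\beta>0$ form an infinite subset of one irreducible component of this curve, and there the solution space has dimension one. It therefore has dimension one at all but finitely many points of that component.

We have not considered the mapping class group representations or the knot invariants of [AS1]. For higher rank the question remains open. The proof of Proposition 3 uses the total order of the spectrum of $O_1$ and its symmetry under $j\mapsto K-j$, and we do not know what should replace this argument for $SU(N)$.

## Appendix A. The classical limit

Let $N=2\beta+2$ be an integer, $N\ge3$, and let $K\to\infty$ with the labels fixed. Then $[u]\to u$. In this appendix all symbols other than $W$ denote their limits.

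In the limit, $d_n$ and $\nu_l$ are the dimensions of the spaces of spherical harmonics of degree $n$ on $S^{N-1}$ and of degree $l$ on $S^{N-2}$. The polynomial $R_n(2\cos\theta)=C_n^\beta(\cos\theta)/C_n^\beta(1)$ is the zonal spherical function. For $\omega_i,\omega_k\in S^{N-1}$ write $R_n^{ik}=R_n(2\,\omega_i\cdot\omega_k)$.

**Proposition 9.** *With probability measures on the spheres,*
$$
\lim_{K\to\infty}W(x;y)=\sqrt{d_xd_y}\int R^{01}_{x_1}\,R^{02}_{y_2}\,R^{03}_{y_3}\,R^{12}_{x_3}\,R^{23}_{y_1}\,R^{31}_{x_2}\ d\omega_0\,d\omega_1\,d\omega_2\,d\omega_3 .
$$

**Proof.** Fix $\omega_0$ as the pole, with polar angle $\theta$. The harmonics of degree $n$ have a real orthonormal basis $Y_{nl\alpha}=u_{nl}(\theta)\,Y'_{l\alpha}$, with $0\le l\le n$ and $1\le\alpha\le\nu_l$. Here the $Y'_{l\alpha}$ are harmonics on $S^{N-2}$, and $u_{nl}$ is a positive multiple of $\sin^l\theta\,C^{\beta+l}_{n-l}(\cos\theta)$.

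By the Gegenbauer recurrence, multiplication by $2\cos\theta$ preserves $l$ and $\alpha$ and acts on the index $n$ by the matrix $J_l$. Expand the last three factors of the integrand by
$$
d_nR_n^{ik}=\sum_{l,\alpha}Y_{nl\alpha}(\omega_i)\,Y_{nl\alpha}(\omega_k).
$$
Integration over $\omega_1,\omega_2,\omega_3$ forces the three pairs $(l,\alpha)$ to coincide. The integral becomes
$$
\frac{1}{d_{y_1}d_{x_2}d_{x_3}}\sum_l\nu_l\,R_{x_1}(J_l)_{x_2x_3}\,R_{y_2}(J_l)_{x_3y_1}\,R_{y_3}(J_l)_{y_1x_2}.
$$
Multiplied by $\sqrt{d_xd_y}$, this is the limit of (5.5), since each term there depends polynomially on finitely many entries of $J_l$. ∎

Up to normalising factors, this integral is the $6j$-symbol for symmetric representations of $SO(N)$, studied by Ališauskas [Al]. So for these values of $\beta$ the refined symbol deforms a single $6j$-symbol of $SO(2\beta+2)$. That it is a square at $\beta=1$ reflects the local isomorphism between $SO(4)$ and $SU(2)\times SU(2)$.

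## References

[AC+] S. Arthamonov, L. Chekhov, P. Di Francesco, R. Kedem, G. Schrader, A. Shapiro, M. Shapiro, *Cluster structure on genus 2 spherical DAHA: seven-colored flower*, arXiv:2402.16074.

[AgS] M. Aganagic, Sh. Shakirov, *Knot homology and refined Chern–Simons index*, Comm. Math. Phys. 333 (2015); arXiv:1105.5117.

[Al] S. Ališauskas, *6j-symbols for symmetric representations of SO(n) as the double series*, arXiv:math-ph/0206044.

[AMS] S. Arthamonov, I. Makedonskyi, D. Sarafannikov, *Categorification of the genus two DAHA*, arXiv:2608.13278.

[AS1] S. Arthamonov, Sh. Shakirov, *Refined Chern–Simons theory in genus two*, arXiv:1504.02620.

[AS2] S. Arthamonov, Sh. Shakirov, *Genus two generalization of $A_1$ spherical DAHA*, Selecta Math. 25 (2019); arXiv:1704.02947.

[ASY] S. Arthamonov, Sh. Shakirov, W. Yan, *Cauchy identities for genus 2 Schur polynomials*, arXiv:2506.18338.

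[Ba] J. W. Barrett, *Geometrical measurements in three-dimensional quantum gravity*, Int. J. Mod. Phys. A 18S2 (2003).

[CS] J. Cooke, P. Samuelson, *On the genus two skein algebra*, J. London Math. Soc. 104 (2021).

[DK] P. Di Francesco, R. Kedem, *Duality and Macdonald difference operators*, arXiv:2303.04276.

[FNR] L. Freidel, K. Noui, Ph. Roche, *6J symbols duality relations*, J. Math. Phys. 48 (2007).

[GR] G. Gasper, M. Rahman, *Basic Hypergeometric Series*, 2nd ed., Cambridge University Press, 2004.

[Hi] K. Hikami, *Askey–Wilson polynomial and genus-two skein module*, arXiv:2507.01665.

[KLS] R. Koekoek, P. A. Lesky, R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their q-Analogues*, Springer, 2010.

[Ko] T. H. Koornwinder, *Dual addition formulas: the case of continuous q-ultraspherical and q-Hermite polynomials*, arXiv:1803.09636.

[KS] V. B. Kuznetsov, E. K. Sklyanin, *Separation of variables and integral relations for special functions*, arXiv:q-alg/9705006.

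[Ma] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[RV] M. Rahman, A. Verma, *Product and addition formulas for the continuous q-ultraspherical polynomials*, SIAM J. Math. Anal. 17 (1986).
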